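\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\newtheorem*{corslice}{Corollary~\ref{cor:slice}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\bar{x}}

\title[Twist coefficients and ribbon concordance]{On the fractional Dehn twist coefficient of hyperbolic fibered knots and ribbon concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every fibered knot admits ribbon concordances to hyperbolic fibered knots with any prescribed fractional Dehn twist coefficient of the form $0$ or $1/n$, $|n|\geq 2$. In $S^3$ these are all the possible values. As an application, we obtain hyperbolic fibered ribbon knots with nonzero coefficient. This answers a question of Hubbard, Kawamuro, Kose, Martin, Plamenevskaya, Raoux, Truong and Turner.
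\end{abstract}

\section{Introduction}

A fibered knot $K$ in a closed oriented three-manifold $Y$ is the binding of an open book $(F,\phi)$. Its fractional Dehn twist coefficient $c(K)\in\mathbb{Q}$ measures how far $\phi$ rotates the page near $\partial F$. For hyperbolic knots this number decides whether $\phi$ is right-veering, which is the property that links open books to tightness.

\begin{theorem}[\cite{HKM07}]\label{thm:hkm}
The monodromy of a hyperbolic fibered knot $K$ is right-veering if and only if $c(K)>0$.
\end{theorem}

In the three-sphere only a few values occur, by work of Gabai.

\begin{theorem}[\cite{Gab97}, see also \cite{KR13}]\label{thm:gabai}
If $K\subset S^3$ is a hyperbolic fibered knot of genus $g$, then either $c(K)=0$, or $c(K)=1/n$ for an integer $n$ with $2\leq |n|\leq 4g-2$.
\end{theorem}

One would like to know how much of this dynamical information is visible in dimension four. He, Hubbard and Truong showed that some of it is, using the concordance invariant $\Upsilon$ of \cite{OSS17} and an argument of Baldwin and Vela-Vick \cite{BVV18}. See \cite{Tru26} for recent related work.

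\begin{theorem}[\cite{HHT19}]\label{thm:hht}
A fibered knot $K\subset S^3$ has right-veering monodromy whenever $\Upsilon_K$ has slope $-g(K)$ at some point of $[0,1)$.
\end{theorem}

They also note that the $(p,1)$-cable of a nontrivial slice fibered knot is slice and has coefficient $1/p$. Cables are not hyperbolic, however, and low-crossing examples suggest that slice fibered knots otherwise have coefficient zero. This led to the following question.

\begin{question}[{\cite[Question 8.2]{HKK21}}]\label{que:main}
Does every hyperbolic slice fibered knot in $S^3$ have fractional Dehn twist coefficient zero?
\end{question}

The strongest earlier result that we know of is a partial positive answer by Baldwin, Ni and Sivek.

\begin{theorem}[{\cite[Corollary 1.7]{BNS22}}]\label{thm:bns}
If $K\subset S^3$ is fibered, has thin knot Floer homology and satisfies $|\tau(K)|<g(K)$, then its monodromy is neither right-veering nor left-veering. In particular $c(K)=0$.
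\end{theorem}

Our main theorem shows that the answer is negative, and that concordance places no restriction at all on the coefficient. We write $K\leq J$ if $J$ is obtained from the split union of $K$ and an $N$-component unlink by $N$ oriented band moves, for some $N$. This relation is transitive, and it gives a ribbon concordance in $Y\times[0,1]$ in the sense of Gordon \cite{Gor81}.

\begin{theorem}\label{thm:main}
Let $K$ be a fibered knot in a closed oriented three-manifold $Y$, and let $c=0$ or $c=1/n$ with $|n|\geq2$. There are infinitely many hyperbolic fibered knots $J\subset Y$, all of the same genus, with $K\leq J$ and $c(J)=c$. If $c=1/n$, the genus $g$ of $K$ is positive, and $m\geq|n|+2$ is prime, then the genus of $J$ can be taken to be $g+2m(2g+1)$.
\end{theorem}

\begin{corollary}\label{cor:slice}
In every smooth concordance class of knots in $S^3$ that contains a fibered knot, the coefficients of the hyperbolic fibered knots form exactly the set $\{0\}\cup\{1/n : |n|\geq2\}$. Each of these numbers is the coefficient of infinitely many hyperbolic fibered ribbon knots.
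\end{corollary}

Both this paper and \cite{HHT19} reduce the twisting of a monodromy to its effect on an arc, and then set this local information against a concordance. In that paper an arc that turns left produces a bigon, and the bigon constrains $\Upsilon$. We make the comparison in the opposite direction. A short list of arcs near the binding pins down the coefficient, and we make the knot hyperbolic within its concordance class without touching those arcs. Like the cables in \cite{HHT19}, our examples begin as satellites of a fibered ribbon knot. Floer homology itself enters only in Section \ref{sec:applications}.

Two ideas come from earlier work. Kazez and Roberts \cite{KR13} applied Stallings twists to cables to obtain hyperbolic knots with coefficient $1/2$, and our last step is also a Stallings twist on a satellite. The hyperbolicity criterion goes back to Long and Morton \cite{LM86} and Fathi \cite{Fat87}. Soma \cite{Som84} proved that fibered knots are concordant to hyperbolic fibered knots, with no statement about the coefficient. For the general structure of ribbon concordances between fibered knots, see Agol and Ren \cite{AR26}.

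The new ingredients are a braid near the binding that has coefficient $1/n$ although its closure is unknotted (Section \ref{sec:braids}), and a Stallings curve that is compatible both with that coefficient and with the concordance (Section \ref{sec:fibered}).

\section{Background on the fractional Dehn twist coefficient}\label{sec:background}

Products of maps act from right to left, and $t_\gamma$ is the right-handed Dehn twist about $\gamma$.

Let $S$ be a compact oriented hyperbolic surface with geodesic boundary. Fix a boundary component $C$ and a lift $\widetilde C$ of it to the universal cover. The cover compactifies to a disk. Removing the closure of $\widetilde C$ from the boundary of this disk leaves a line $\mathcal L$, which we order from left to right as seen from $\widetilde C$.

A diffeomorphism $f$ that is the identity on $C$ has a lift that is the identity on $\widetilde C$. This lift acts on $\mathcal L$ by an increasing homeomorphism, which commutes with the action of the boundary twist $T=t_C$. The coefficient $c(f)$ is the translation number of $f$, normalized so that $c(T)=1$ \cite{Mal04,IK17}. We use the following standard facts.

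\begin{enumerate}
\item[(F1)] If $f^n(\xi)\geq T^l(\xi)$ for some $\xi\in\mathcal L$ and $n\geq1$, then $c(f)\geq l/n$. The same holds with both inequalities reversed.
\item[(F2)] We have $t_\gamma(\xi)\geq\xi$ for all $\xi\in\mathcal L$ \cite{HKM07}. Hence $c(t_\gamma^rf)\leq c(f)$ for $r\leq0$.
\item[(F3)] If a path from $C$ to $C$ misses $\gamma$, then $t_\gamma$ fixes both ends of the lift of $C$ on which the lifted path terminates.
\end{enumerate}

Now let $J\subset Y$ be fibered with monodromy $f$. Suppose that a curve $\gamma$ on a page bounds an embedded disk in $Y$, and that the disk and the page induce the same framing. Then $-1/r$ surgery on $\gamma$ gives back $Y$, and it changes $J$ by fully twisting the strands that cross the disk. The new knot is fibered with monodromy $t_\gamma^rf$. This is a \emph{Stallings twist} \cite{Sta78}.

We call an essential non-peripheral curve \emph{periodic} if its isotopy class is fixed by a positive power of $f$. The next lemma is essentially in \cite{LM86,Fat87}. We include a proof because our pages have boundary.

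\begin{lemma}\label{lem:drill}
Let $X$ be the mapping torus of $f\colon S\to S$, where $\partial S$ is connected and $f$ is not freely isotopic to a map of finite order. Let $\gamma\subset S$ be a nonseparating curve. Suppose that every periodic curve has an iterate that intersects $\gamma$ essentially. Then all but finitely many Dehn surgeries on $\gamma\subset X$ are hyperbolic, and any infinite set of slopes yields infinitely many distinct manifolds.
\end{lemma}

\begin{proof}
Let $M=X\setminus\nu(\gamma)$. It is irreducible. It is not Seifert fibered, because its filling $X$ is irreducible and not Seifert fibered. By Thurston's hyperbolization and Dehn surgery theorems \cite{Thu82}, it suffices to show that every incompressible torus $\Sigma\subset M$ is boundary parallel.

The surface $S\setminus\nu(\gamma)$ is incompressible and cuts $M$ into the handlebody $S\times[0,1]$. Isotope $\Sigma$ to meet this surface minimally. Then $\Sigma$ is cut into incompressible annuli. Each of them is either vertical or parallel into $S\times\{0,1\}$. In the second case, minimality shows that the annulus is parallel to an annulus with core $\gamma$.

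If there are no vertical annuli, then $\Sigma$ is parallel to $\partial\nu(\gamma)$. Otherwise, take a maximal chain of consecutive vertical annuli. The curves along it are successive iterates $\delta,f(\delta),\dots,f^l(\delta)$ with $l\geq1$, and all of them are disjoint from $\gamma$. If the chain has ends, then both $\delta$ and $f^l(\delta)$ are isotopic to $\gamma$, which contradicts the hypothesis. If the chain closes up, then $f^l(\delta)=\delta$. The hypothesis then forces $\delta$ to be peripheral, and $\Sigma$ is parallel to $\partial X$.
\end{proof}

\section{Braids in a collar of the binding}\label{sec:braids}

\subsection{Words}
Let $A$ be an annulus, with an outer and an inner boundary circle, and with $m$ marked points on its core. Draw the universal cover of $A$ as a horizontal strip, with the outer boundary at the bottom. The marked points lift to points $p_j$, $j\in\Z$, which lie on the middle line in order from left to right. In $A$ we read indices modulo $m$. Let $s_j$ be the vertical segment from the bottom line to $p_j$. The segment $[p_j,p_{j+1}]$ is the $j$th \emph{gap}.

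Consider a path in the strip that starts on the bottom line, avoids the marked points, and ends on either boundary line. We record it by a word, writing $x_j$ for an upward crossing of the $j$th gap and $\bx_j$ for a downward crossing. Up to homotopy, with the ends free to slide, the path is determined by its reduced word. From now on, \emph{word} means a nonempty reduced word of this kind.

Words are ordered from left to right by comparing them at the first place where they differ. For the first letter, $x_i<x_j$ if $i<j$. For later letters the order is
\begin{align*}
\text{after }x_j&:\qquad \bx_{j-1}<\bx_{j-2}<\cdots<\text{stop}<\cdots<\bx_{j+2}<\bx_{j+1},\\
\text{after }\bx_j&:\qquad x_{j+1}<x_{j+2}<\cdots<\text{stop}<\cdots<x_{j-2}<x_{j-1}.
\end{align*}
Braids in $A$ act on words and preserve the order. The twist $T$ about the outer boundary raises every index by $m$.

Let $\sigma_j$ be the right-handed half twist along the $j$th gap. Let $\tau_j$ be the right-handed half twist along the arc from $p_j$ to $p_{j+2}$ that passes above $p_{j+1}$. Thus $\tau_j=\sigma_j\sigma_{j+1}\sigma_j^{-1}$. These braids act by the substitutions
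\begin{equation}\label{eq:subst}
\begin{gathered}
\sigma_j(x_j)=x_{j+1}\bx_jx_{j-1},\\
\tau_j(x_j)=x_j\bx_{j+1}x_{j+2}\bx_jx_{j-1},\qquad \tau_j(x_{j+1})=x_{j+2}\bx_jx_{j-1}.
\end{gathered}
\end{equation}
The substitutions commute with $T$, and letters whose index is in any other residue class modulo $m$ are fixed. The square of a half twist is a Dehn twist. So by (F2), a right-handed half twist moves no word to the left.

Suppose that $P$, the complement in $A$ of small disks around the marked points, is an essential subsurface of $S$, and that $C$ is the outer boundary of $A$. The path of a word $w$ lifts to a path from $\widetilde C$ to a lift of a boundary circle of $A$. This lift cuts off an interval of $\mathcal L$, whose left endpoint we call $e(w)$. The map $e$ preserves order. If $f$ preserves $P$ and acts on it as the braid $\beta$, then $f(e(w))=e(\beta(w))$.

\subsection{A braid with coefficient $1/n$}
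Fix $n\geq2$ and a prime $m\geq n+2$. Put $k=m-n+1$, so that $3\leq k\leq m-1$. Define
\begin{equation}\label{eq:beta}
\beta=\lambda\,\tau_1\tau_0\,\rho,\qquad \lambda=\sigma_{k-1}\cdots\sigma_4\sigma_3,\qquad \rho=\sigma_k\sigma_{k+1}\cdots\sigma_{m-1},
\end{equation}
where $\lambda$ is trivial if $k=3$. Put $\ell_j=x_j\bx_{j-1}$ and $y=x_1\bx_3$. We consider two lists of words:
\begin{align*}
(v_0,\dots,v_n)&=(\ell_k,\ \ell_{k+1},\ \dots,\ \ell_{m-1},\ T(y),\ T(\ell_k)),\\
(w_0,\dots,w_n)&=(x_k,\ x_{k+1},\ \dots,\ x_{m-1},\ T(x_2),\ T(x_k)).
\end{align*}

\begin{proposition}\label{prop:words}
For $0\leq i<n$ we have $\beta(v_i)\geq v_{i+1}$ and $\beta(w_i)\leq w_{i+1}$. Consequently $c(\beta)=1/n$.
\end{proposition}

\begin{proof}
From \eqref{eq:subst} we get $\sigma_j(\ell_j)=\ell_{j+1}$, and
\begin{align}
\tau_1\tau_0(\ell_0)&=\tau_1(x_0\bx_1x_2\bx_0)=x_1\bx_3x_2\bx_1x_3\bx_1>y,\label{eq:one}\\
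\tau_1\tau_0(y)&=\tau_1(x_2\bx_0x_{-1}\bx_3)=x_3\bx_1x_{-1}\bx_3>\ell_3.\label{eq:two}
\end{align}
Every factor of $\beta$ preserves the order and moves no word to the left. Deleting factors can therefore only decrease the image of a word. Hence
\begin{align*}
\beta(\ell_j)&\geq\sigma_j(\ell_j)=\ell_{j+1}\qquad (k\leq j\leq m-2),\\
\beta(\ell_{m-1})&\geq\tau_1\tau_0\sigma_{m-1}(\ell_{m-1})=T\tau_1\tau_0(\ell_0)>T(y),\\
\beta(y)&\geq\lambda\tau_1\tau_0(y)>\lambda(\ell_3)=\ell_k.
\end{align*}
This proves the inequalities for the $v_i$.

For the $w_i$, note that $\sigma_j(x_j)<x_{j+1}$. Let $k\leq j\leq m-1$. The factors of $\rho$ that act before $\sigma_j$ fix $x_j$, and those that act after it fix $x_{j+1}$. So $\rho(x_j)<x_{j+1}$.

If $j\leq m-2$, then $\lambda\tau_1\tau_0$ fixes $x_{j+1}$, and so $\beta(x_j)<x_{j+1}$. For $j=m-1$, we see from \eqref{eq:one} that $\tau_1\tau_0(x_0)=\tau_1\tau_0(\ell_0)\,x_{-1}$ begins with $x_1$, so it is less than $x_2$. Since $\lambda$ fixes $x_2$, we get $\beta(x_{m-1})<T(x_2)$. Finally, $\rho$ and $\tau_0$ fix $x_2$, and $\tau_1(x_2)=x_3\bx_1x_0<x_3$. Thus $\beta(x_2)<\lambda(x_3)\leq x_k$.

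It follows that $\beta^n(v_0)\geq T(v_0)$ and $\beta^n(w_0)\leq T(w_0)$. Now apply (F1).
\end{proof}

\begin{proposition}\label{prop:pa}
The braid \eqref{eq:beta} is pseudo-Anosov on $P$.
\end{proposition}

\begin{proof}
Collapse the inner boundary of $A$ to a puncture $z$, so that $\beta$ is a braid on $m+1$ strands. The arcs of its half twists form the path
\begin{equation}\label{eq:tree}
p_1,\ p_3,\ p_4,\ \dots,\ p_{m-1},\ p_0,\ p_2.
\end{equation}
So $\beta$ permutes the $p_j$ in an $m$-cycle.

Suppose that $\beta$ preserves an essential non-peripheral multicurve. A component enclosing $z$ would be invariant. It would enclose some $p_j$, hence all of them, and so it would be peripheral. Therefore the orbit of any component consists of curves that bound disjoint disks. These disks miss $z$ and partition the $p_j$ into sets of equal size $d\geq2$. As $m$ is prime, there is only one disk. Its complement is a pair of pants, and an arc in it from the outer boundary to $z$ is preserved up to a power of $T$. Then $c(\beta)$ is an integer, contrary to Proposition \ref{prop:words}.

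Suppose that $\beta$ is a periodic braid. Then $\beta^N=T^l$ for some $N\geq1$, and $l=N/n\neq0$. The total linking number of the strand $z$ with the other strands is $ml$ for $T^l$. It is zero for $\beta^N$, since each half twist is supported in a disk that misses $z$. This is a contradiction, and the Nielsen--Thurston classification finishes the proof.
\end{proof}

\section{Fibered knots}\label{sec:fibered}

\subsection{A ribbon knot with a twisting curve}
Let $E$ be the figure-eight knot, and let $Q=E\#-E$. The fiber $F_Q$ is a boundary connected sum of two one-holed tori, and the monodromy is pseudo-Anosov on each of them.

\begin{lemma}\label{lem:Q}
There are a curve $\kappa\subset F_Q$, a disk $D\subset S^3$ bounded by $\kappa$, and an arc $\eta\subset F_Q$ from $\kappa$ to $\partial F_Q$, with the following properties.
\begin{enumerate}
\item The page framing of $\kappa$ is zero. Each of the two tori contains a curve whose algebraic intersection number with $\kappa$ is nonzero.
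\item The disk $D$ meets $Q$ transversely in two points, and it meets $\eta$ only at the endpoint on $\kappa$.
\item Some arc in $D$ joins these two points and is the core of a band, transverse to $D$, along which a band move turns $Q$ into the two-component unlink.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $E$ is a plumbing of two Hopf bands with cores $u$ and $u'$, and its monodromy is $h=t_ut_{u'}^{-1}$. Let $a$ be a cocore of the first band that is disjoint from $u'$. Then $h(a)=t_u(a)$ can be drawn so that it meets $a$ only at its endpoints, and $a\cup h(a)$ is isotopic to $u$.

Remove a small ball around one endpoint of $a$ and double what remains. This produces $Q$ with its open book, whose monodromy $h_Q$ is the double of $h$. The double $\alpha$ of $a$ meets $h_Q(\alpha)$ only at its two endpoints. Let $\kappa$ be obtained from $\alpha\cup h_Q(\alpha)$ by cutting off a small triangle at each of the two corners. Then $\kappa$ is a band sum of $u$ and its mirror image. Their framings are $-1$ and $+1$, and this gives (1).

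Flowing $\alpha$ once around the open book sweeps out a disk with boundary $\alpha\cup h_Q(\alpha)$. Let $D$ be the union of this disk and the two triangles. It is bounded by $\kappa$, and it is pierced by $Q$ at the two points of $\partial\alpha$. Its intersection with $F_Q$ consists of $\kappa$ and the triangles. An arc $\eta$ that runs alongside one triangle, just outside it, satisfies (2).

For (3), take the copy of $\alpha$ in the opposite page, with the band lying in that page. The band move gives the boundary of $F_Q$ cut along $\alpha$. This link is the double of the tangle that remains when a ball neighborhood of $a$ is removed from $(S^3,E)$. That tangle is the clasp of the other Hopf band, so it is rational. The double of a rational tangle is the two-component unlink.
\end{proof}

In particular, $Q$ is ribbon.

\subsection{The satellite}\label{sub:sat}
Let $K\subset Y$ have fiber $F$ of genus $g\geq1$ and monodromy $\phi$. Write $F=A\cup F'$, where $A$ is a collar of $\partial F$ on which $\phi$ is the identity. The outer boundary of $A$ is $\partial F$.

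A \emph{tree braid} is a product $\beta$ of $m-1$ half twists, of either sign, along arcs in $A$ with two properties. Their interiors miss the segments $s_j$, and as an abstract graph on the marked points they form a tree. The arcs may cross one another. By \eqref{eq:tree}, the braid \eqref{eq:beta} is a tree braid.

Close up a tree braid $\beta$ in the open book to get a knot $b\subset Y\setminus K$. The segments $s_j$ sweep out $m$ meridian disks of $K$. Join these disks by one half-twisted band for each factor of $\beta$, placing the bands in distinct pages other than $F$. The result is a Bennequin surface $\Delta$ for $b$, as in \cite{IK19}. It is a disk because the bands form a tree. It meets $K$ in $m$ points and meets $F$ exactly in $s_1\cup\dots\cup s_m$.

Take $2g+1$ nearby parallel copies $\Delta_0,\dots,\Delta_{2g}$ of $\Delta$, with boundaries $b_0,\dots,b_{2g}$. In $F$, each $p_j$ is replaced by a horizontal row of $2g+1$ points inside a small disk $B_j$. Let $P$ be the complement of these disks in $A$.

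Replace a thin neighborhood of each $b_i$ by a copy $X_i$ of the exterior of $Q$. Glue the meridian of $Q$ to $\partial\Delta_i$, and the longitude of $Q$ to the meridian of $b_i$. The union of $X_i$ with a neighborhood of $\Delta_i$ is a ball, so the ambient manifold is still $Y$. The knot $K$ becomes a knot $J_0$. Inside the $i$th ball, $J_0$ is the zero-framed $m$-strand cable of a long knot of type $Q$.

The fibration extends over $X_i$ by $m$ parallel copies of $F_Q$. So $J_0$ is fibered, and its fiber
\[
S=F'\cup P\cup S_1\cup\dots\cup S_m
\]
has genus $g+2m(2g+1)$. Here $S_j$ is the disk $B_j$ with $2g+1$ copies of $F_Q$ inserted. Thus $S_j$ is a planar surface with $2(2g+1)$ one-holed tori attached. The monodromy $\Phi$ acts as $\phi$ on $F'$, acts as $\beta$ on $P$, and permutes the $S_j$ transitively. The power $\Phi^m$ preserves each of the one-holed tori and is pseudo-Anosov on it.

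\subsection{The Stallings curve}\label{sub:curve}
Let $\kappa_i$ and $\eta_i$ be the copies of $\kappa$ and $\eta$ in the copy of $F_Q$ that lies in $S_1\cap X_i$. After a small perturbation, $D$ meets $\partial X_i$ in two meridians of $Q$ that are transverse to the pages. They cut $\partial X_i$ into two annuli, and one of these misses $\eta_i$. Choose the gluing so that this annulus is a thin neighborhood of $\partial\Delta_i$, and so that $\eta_i$ ends at the top of the corresponding hole in $B_1$.

Cap off the two meridians with parallel copies of $\Delta_i$. This gives disjoint disks $D_i\subset Y$ with $\partial D_i=\kappa_i$, one in each of the balls above. Outside the $X_i$, these disks meet $S$ only in vertical segments below the holes.

Next choose a star in $F'$, with $2g+1$ legs ending on $\partial F'$, whose complement is a disk. To find one, identify opposite sides of a $(4g+2)$-gon. This gives a closed genus $g$ surface with two vertices, $2g+1$ edges and one face. Then remove a disk around one vertex.

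Arrange that the legs end directly above the holes in $B_1$. Extend them vertically down to the holes, and then along the arcs $\eta_i$ to the curves $\kappa_i$. Let $N\subset S$ be a thin disk around the extended star, meeting each $\kappa_i$ in an arc. Then
\[
\widehat D=N\cup D_0\cup\dots\cup D_{2g}
\]
is an embedded disk. Its boundary $\gamma$ is a band sum in $S$ of the curves $\kappa_i$. These curves bound disjoint disks and have page framing zero. So the page and $\widehat D$ induce the same framing on $\gamma$. Let $J_r\subset Y$ be the result of the Stallings twist along $\gamma$ that has monodromy $t_\gamma^r\Phi$.

\begin{proposition}\label{prop:ribbon}
We have $K\leq J_r$ for every $r\in\Z$.
\end{proposition}

\begin{proof}
The disk $D_i$ meets $J_0$ in two groups of $m$ points. Join them in pairs by $m$ parallel copies of the arc in Lemma \ref{lem:Q}(3), and perform the corresponding band moves. In the $i$th ball we obtain the $m$-strand cable of a tangle that consists of an unknotted strand and a split unknot. The two framings of this cable add up to zero. Twisting the $m$ arcs in $D_i$ once around one group of points moves one unit of framing from one component to the other. We may therefore assume that both framings are zero.

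Do this for every $i$. Then $m(2g+1)$ band moves turn $J_0$ into the split union $L$ of $K$ and an unlink with $m(2g+1)$ components. The link $L$ is disjoint from $\widehat D$, and the bands are disjoint from $\gamma$. Twisting along $\widehat D$ thus leaves $L$ unchanged and only alters the bands. Hence $J_r$ is also obtained from $L$ by $m(2g+1)$ band moves.
\end{proof}

\begin{lemma}\label{lem:cross}
The curve $\gamma$ is nonseparating, and it intersects the following curves essentially:
\begin{enumerate}
\item every essential curve in $F'$, including $\partial F'$;
\item every curve that bounds a subsurface $W\subset S\setminus F'$ containing one of the one-holed tori of $S_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $[\gamma]=\sum_i\pm[\kappa_i]$ in $H_1(S)$. By Lemma \ref{lem:Q}(1), each one-holed torus in $S_1$ contains a curve with nonzero algebraic intersection with $\gamma$. In particular $\gamma$ is nonseparating.

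The intersection $\gamma\cap F'$ consists of $2g+1\geq3$ arcs. They cut $F'$ into two disks, and each arc has a different disk on each side. So each arc is nonseparating in $F'$. Each arc of $\gamma$ outside $F'$ is also essential, since it runs once around a nonseparating curve $\kappa_i$. Thus $\gamma$ and $\partial F'$ are in minimal position. Since the arcs cut $F'$ into disks, (1) follows.

In (2), the curve $\gamma$ cannot be isotoped off $W$, by the first paragraph. It cannot be isotoped into $W$, by (1). So it crosses $\partial W$ essentially.
\end{proof}

\section{Main Theorem}

We now put the pieces together. First we recall the statement.

\begin{mainthm}
Let $K$ be a fibered knot in a closed oriented three-manifold $Y$, and let $c=0$ or $c=1/n$ with $|n|\geq2$. There are infinitely many hyperbolic fibered knots $J\subset Y$, all of the same genus, with $K\leq J$ and $c(J)=c$. If $c=1/n$, the genus $g$ of $K$ is positive, and $m\geq|n|+2$ is prime, then the genus of $J$ can be taken to be $g+2m(2g+1)$.
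\end{mainthm}

\begin{proof}
If $K$ has genus zero, then it is the unknot in $S^3$, and we replace it by the ribbon knot $Q$. So we may assume that $g\geq1$. Reversing the orientation of $Y$ changes the sign of the coefficient, so we may also assume that $c\geq0$.

Suppose first that $c=1/n$. Apply Section \ref{sec:fibered} to the braid \eqref{eq:beta}. The knots $J_r$ are fibered of genus $g+2m(2g+1)$, and $K\leq J_r$ by Proposition \ref{prop:ribbon}.

\smallskip
\emph{The coefficient.} The curve $\gamma$ meets $P$ only in vertical segments above $B_1$. The path of $\ell_j$ passes above $B_j$ only, and the path of $y$ passes above $B_2$ and $B_3$ only. Since $k\geq3$, all the words $v_i$ are represented by paths from $\partial S$ to $\partial S$ that miss $\gamma$. By (F3) and Proposition \ref{prop:words},
\[
t_\gamma^r\Phi(e(v_i))\geq t_\gamma^r(e(v_{i+1}))=e(v_{i+1})\qquad(0\leq i<n).
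\]
So $(t_\gamma^r\Phi)^n(e(v_0))\geq T(e(v_0))$, and (F1) gives $c(J_r)\geq1/n$ for every $r$.

The inequalities for the words $w_i$ give $\Phi^n(e(w_0))\leq T(e(w_0))$. Hence $c(\Phi)\leq1/n$. By (F2), we conclude that $c(J_r)=1/n$ for all $r\leq0$.

\smallskip
\emph{Hyperbolicity.} A periodic curve of $\Phi$ can be isotoped off any subsurface on which a power of $\Phi$ is pseudo-Anosov. By Proposition \ref{prop:pa} and Section \ref{sub:sat}, it can be isotoped off $P$ and off the one-holed tori in the $S_j$. So it lies in $F'$ or in the planar part of some $S_j$. In the second case, one of its iterates lies in the planar part of $S_1$, where it encloses at least one of the tori.

In either case, Lemma \ref{lem:cross} shows that an iterate of the curve intersects $\gamma$ essentially. By Lemma \ref{lem:drill}, the knots $J_r$ are hyperbolic for all sufficiently negative $r$, and infinitely many of them are distinct. This completes the proof for $c=1/n$.

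\smallskip
\emph{The case $c=0$.} By the case already proved and the transitivity of $\leq$, we may assume that $K$ is hyperbolic. Apply Section \ref{sec:fibered} to the tree braid $\beta=\sigma_1^{-1}\sigma_2$ with $m=3$.

This braid fixes $x_0$, so $c(\Phi)=0$, and $c(J_r)\leq0$ for $r\leq0$ by (F2). Also $\beta(\ell_2)=\ell_3>\ell_2$, and the path of $\ell_3$ misses $\gamma$. Hence $t_\gamma^r\Phi(e(\ell_2))=e(\ell_3)>e(\ell_2)$, and $c(J_r)\geq0$.

The braid $\sigma_1^{-1}\sigma_2$ is supported in a disk containing the three marked points, and it is pseudo-Anosov there. The complement of this disk in $A$ is a pair of pants, and $\Phi$ is pseudo-Anosov on $F'$. So a periodic curve is $\partial F'$, or is the boundary of this disk, or lies in the planar part of some $S_j$. Lemmas \ref{lem:cross} and \ref{lem:drill} apply as before.
\end{proof}

\section{Examples}

We first explain why the obvious braids do not work, and then describe the smallest examples that the construction provides.

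\begin{example}
The rigid rotation of the marked points by $1/m$ of a turn has coefficient $1/m$. Its closure is isotopic to $K$, so for nontrivial $K$ it bounds no disk, and the construction of Section \ref{sub:sat} changes the ambient manifold. The tree braid $\sigma_1\cdots\sigma_{m-1}$ does have unknotted closure, but it fixes $x_0$ and so has coefficient zero.

The braid \eqref{eq:beta} avoids both problems. Its arcs form a tree, yet the two ends of the tree overlap, so every gap is spanned. Compare the cyclic product of band generators in \cite[Section 2]{IK19}, which has positive coefficient but does not form a tree.
\end{example}

\begin{example}\label{ex:52}
For $m=5$, the braids
\[
\sigma_3\tau_1\tau_0\sigma_4\qquad\text{and}\qquad\tau_1\tau_0\sigma_3\sigma_4
\]
have coefficients $1/2$ and $1/3$. Take $K=Q$, which has genus two. We obtain infinitely many hyperbolic fibered ribbon knots of genus $52$ with each of the coefficients $\pm1/2$ and $\pm1/3$.
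\end{example}

\begin{example}
Fix $K\subset S^3$ of positive genus. By Bertrand's postulate we may take $m\leq2|n|+4$, so the genus of $J$ grows at most linearly in $|n|$. By Theorem \ref{thm:gabai}, linear growth is necessary.
\end{example}

\section{Applications to Concordance and Knot Floer Homology}\label{sec:applications}

We begin with the answer to Question \ref{que:main}.

\begin{corslice}
In every smooth concordance class of knots in $S^3$ that contains a fibered knot, the coefficients of the hyperbolic fibered knots form exactly the set $\{0\}\cup\{1/n : |n|\geq2\}$. Each of these numbers is the coefficient of infinitely many hyperbolic fibered ribbon knots.
\end{corslice}

\begin{proof}
Theorem \ref{thm:main} realizes each value, and Theorem \ref{thm:gabai} excludes all others. For the last statement, take $K$ to be the unknot.
\end{proof}

The next corollary shows that the thinness hypothesis in Theorem \ref{thm:bns} is needed. It also shows that the converse of Theorem \ref{thm:hht} fails for hyperbolic knots in the concordance class of every fibered knot.

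\begin{corollary}\label{cor:floer}
Let $K\subset S^3$ be a fibered knot of genus $g\geq1$. There are hyperbolic fibered knots $J_+$ and $J_-$, both concordant to $K$ and of genus $21g+10$, such that $J_+$ is right-veering and $J_-$ is left-veering. Neither knot has thin knot Floer homology, both support overtwisted contact structures, and neither $\Upsilon_{J_+}$ nor $\Upsilon_{J_-}$ has slope $-g(J_\pm)$ at any point.
\end{corollary}

\begin{proof}
Take $m=5$ and $n=\pm2$ in Theorem \ref{thm:main}. The statements about veering follow from Theorem \ref{thm:hkm}. By concordance invariance, $|\tau(J_\pm)|$ and all slopes of $\Upsilon_{J_\pm}$ are at most $g$ in absolute value \cite{OSS17}, and $g<g(J_\pm)$. Theorem \ref{thm:bns} then rules out thinness. A fibered knot supports the tight contact structure on $S^3$ only if its $\tau$ invariant equals its genus \cite{Hed10}, so both contact structures are overtwisted.
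\end{proof}

Concordance can still restrict the monodromy when the genus is small.

\begin{proposition}
Let $K\subset S^3$ be a fibered knot of genus $g\geq1$ such that $\Upsilon_K$ has slope $-g$ at some point of $[0,1)$. Let $G$ be the least genus of a hyperbolic fibered knot that is concordant to $K$ and has negative coefficient. Then $g+1\leq G\leq21g+10$.
\end{proposition}

\begin{proof}
Corollary \ref{cor:floer} gives the upper bound. The lower bound is the argument of \cite{HHT19}. A knot concordant to $K$ has the same $\Upsilon$ invariant, so its genus is at least $g$. If it is fibered and hyperbolic of genus exactly $g$, then its coefficient is positive by Theorems \ref{thm:hht} and \ref{thm:hkm}.
\end{proof}

We have not tried to minimize the genus, and we do not expect the bound in Example \ref{ex:52} to be sharp.

\begin{question}
What is the least genus of a hyperbolic slice fibered knot with nonzero fractional Dehn twist coefficient?
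\end{question}

\end{document}
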